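# A rank-four instanton proof that Teleman's Casson-type invariant vanishes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zentner proved, using PU(2) monopoles, that Teleman's Casson-type invariant of a negative definite four-manifold with $b_1=1$ is zero. We give a short proof of the full theorem that uses only the anti-self-duality equation. A rank-four bundle of charge $1/2$ has a compact instanton moduli space, and the links of its reducibles show that a sum of squares of Casson-type invariants vanishes.

## 1. Introduction

Throughout, $X$ is a closed, connected, oriented Riemannian four-manifold with $b^+=0$ and $b_1=1$. No further assumption is made on its fundamental group or on torsion.

Let $w\in H^2(X;\mathbb Z)$ satisfy $w^2\equiv0\pmod 4$, and suppose that $w$ is not divisible by $2$ modulo torsion. Let $E$ be the Hermitian rank-two bundle with $c_1(E)=w$ and $c_2(E)=w^2/4$. Its instanton moduli space is compact, contains no reducibles, and has expected dimension zero. The *Casson-type invariant* $n(E)=n_{w,o}(X)$ is the signed count of its points after a small generic holonomy perturbation. The choice of orientation $o$ affects only the overall sign.

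**Theorem** (Zentner [Z]). *For every such $X$ and $w$, $n_{w,o}(X)=0$.*

**Previous work.** Teleman [T] proposed the invariant and observed that it vanishes when the diagonalising classes are represented by embedded spheres. Lobb and Zentner [LZ] showed that the moduli space is empty under certain hypotheses on the fundamental group or on connected sum decompositions.

The only proof of the general theorem that I know is Zentner's. It builds a cobordism from PU(2) monopoles. This requires holonomy perturbations of the monopole equations with two cut-off factors, a compactification and a transversality theorem for those equations, and a separate generic-parameter theorem to empty the lower strata. Zentner also records that Teleman conjectured the result and expected a proof by virtual classes on the monopole moduli space. That route would still need the monopole compactification and control of its lower strata.

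**What is new.** The new contribution is the proof. We choose a line bundle $L$ with $c_1(L)^2=-1$ and study instantons on
$$W=E\oplus(E\otimes L).$$
This bundle has charge $1/2$, so no bubble can form. Removing neighbourhoods of the reducibles leaves a compact eight-manifold. Evaluating one cohomology class on its boundary gives
$$\sum_\tau \frac{n(E_\tau)^2}{k_\tau}=0,\qquad k_\tau\in\{1,2\},\tag{$*$}$$
where $c_1(E_\tau)=w$ modulo torsion and $E$ is one of the $E_\tau$. Because the terms are squares, bundles that differ by torsion cannot cancel each other.

The proof uses no spinors, monopoles, lower strata, generic-metric theorem or unique continuation. Transversality comes from the finite-dimensional Sard theorem. From [Z] we take only the definition of the invariant.

Counting links of reducibles is Donaldson's method [D1]. Choosing the charge too small for bubbling is the idea of Fintushel and Stern [FS]. Orientations from almost complex structures appear in [D2], and $\mu$-classes near families of rank-two reducibles are computed in [T].

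## 2. Notation and standard facts

For $x\in H^2(X;\mathbb Q)$ put $|x|^2=-x\cdot x$. The *charge* of a Hermitian bundle $U$ of rank $r$ is
$$\kappa(U)=c_2-\frac{r-1}{2r}c_1^2=\frac{c_1^2}{2r}-\mathrm{ch}_2 .$$
It is unchanged by tensoring with a line bundle. Additivity of $\mathrm{ch}_2$ gives
$$\kappa(U_1\oplus U_2)=\kappa(U_1)+\kappa(U_2)+\frac{r_1r_2}{2(r_1+r_2)}|\xi|^2,\qquad \xi=\frac{c_1(U_2)}{r_2}-\frac{c_1(U_1)}{r_1}\in H^2(X;\mathbb Q).\tag{1}$$

Fix $l\ge3$. Let $\mathcal A(U)$ be the space of unitary $L^2_l$ connections inducing a fixed connection on $\det U$. Let $\mathcal G(U)$ be the group of determinant-one $L^2_{l+1}$ gauge transformations, and put $\mathcal B(U)=\mathcal A(U)/\mathcal G(U)$. A star denotes the irreducible part. We write $F_A$ for the trace-free curvature and call $A$ an *instanton* if $F_A^+=0$. For any Euclidean bundle with connection $A$, put $\delta_A=-d_A^*\oplus d_A^+$.

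We use five standard results.

**(F1) Slices and index** ([DK, §4.2], [K, §2]). If $\Gamma_A$ is the stabiliser of $A$, a neighbourhood of its orbit is $\mathcal G\times_{\Gamma_A}B$, where $B$ is a small ball in $\ker d_A^*$. Since $1-b_1+b^+=0$, the index of $\delta_A$ is $4r\kappa(U)$ on $\mathfrak{su}(U)$ and $0$ on the trivial real line bundle.

**(F2) Uhlenbeck compactness** ([DK, §4.4], [K, §2]). A bundle carrying an instanton has $\kappa\ge0$. Bubbling lowers $\kappa$ by a positive integer. Hence the instanton moduli space is compact when $\kappa<1$.

**(F3) Donaldson's theorem** [D2]. The intersection form of $X$ is diagonalisable over $\mathbb Z$. This is also used in [Z].

**(F4) Wu's criterion** [HH]. If $w_2(X)$ has an integral lift $c$ with $c^2=2\chi+3\sigma$, then $X$ has an almost complex structure compatible with its orientation and metric.

**(F5) Cobordism invariance** (see, for example, [B]). Let $s_t$, $0\le t\le1$, be a smooth family of Fredholm sections of a Hilbert bundle over a Hilbert manifold, with continuously oriented determinant lines and compact total zero set. If $s_0$ and $s_1$ are transverse to zero, their oriented zero sets are homologous.

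For a rank-two bundle $E$ as in §1, formula (1) shows that every connection is irreducible. The holonomy perturbation in the definition of $n(E)$ is a smooth equivariant map $V:\mathcal A(E)\to L^2_l(\Lambda^+\otimes\mathfrak{su}(E))$; see [K, §3]. It is chosen too small to allow bubbling, so that
$$\{(t,[A])\in[0,1]\times\mathcal B(E): F_A^++tV(A)=0\}\quad\text{is compact.}\tag{2}$$
It is also chosen so that the solutions at $t=1$ are regular. Their signed count is $n(E)$. We need nothing else about $V$.

## 3. The rank-four bundle and its reducibles

By (F3) and the hypothesis on $w$, there is $e\in H^2(X;\mathbb Z)$ with $e^2=-1$ and $w\cdot e$ odd. Put $v=w+e$. Then $|v|^2\equiv3\pmod4$ and $v\cdot e$ is even. Consequently every integral class $x$ congruent to $v$ modulo $2$ and torsion satisfies
$$|x|^2\equiv3\pmod 4,\qquad x\cdot e\equiv0\pmod2.\tag{3}$$

Let $c_1(L)=e$ and $W=E\oplus(E\otimes L)$. Then $c_1(W)=2v$, and (1) gives $\kappa(W)=1/2$. The instanton moduli space of $W$ is therefore compact, of expected dimension $8$. From now on $\mathcal A,\mathcal G,\mathcal B$ refer to $W$.

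**Lemma 1.** *Every reducible instanton on $W$ is a sum of two irreducible connections. The splitting $W=W_1\oplus W_2$ satisfies $\kappa(W_1)=\kappa(W_2)=0$ and $\xi\neq0$, with $\xi$ as in (1). Moreover, either $\xi\cdot e=0$, or both ranks are two and $\xi=\pm e$.*

*Proof.* Take any parallel splitting $W=W_1\oplus W_2$. Both summands carry instantons, so $\kappa(W_j)\ge0$.

*Ranks $(2,2)$.* Here $\xi=v-c_1(W_1)$ is integral, and
$$\tfrac12=\kappa(W_1)+\kappa(W_2)+\tfrac12|\xi|^2.$$
If $\xi=0$ rationally, then $\kappa(W_1)\equiv|v|^2/4\equiv3/4\pmod 1$, which is impossible. So $|\xi|^2=1$ and both charges vanish. By Cauchy–Schwarz, either $\xi\cdot e=0$ or $\xi=\pm e$.

*Ranks $(1,3)$.* Here $\xi=\frac23x$, where $x=v-2c_1(W_1)$, and
$$\tfrac12=\kappa(W_2)+\tfrac16|x|^2.$$
By (3), $|x|^2=3$ and $\kappa(W_2)=0$. The even integer $x\cdot e$ has absolute value at most $\sqrt3$, so it is zero.

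Finally, suppose there are three or more parallel summands. Two of them, say $L_1$ and $L_2$, are line bundles. Apply the second case with $W_1=L_1$. Since $\kappa(W_2)=0$, formula (1) forces $c_1(L_2)=c_1(W_2)/3$ rationally. Then $\xi=c_1(L_2)-c_1(L_1)$ is integral, contradicting $|\xi|^2=4/3$. ∎

A *type* $\tau$ is a $\mathcal G$-orbit of smooth unordered orthogonal splittings of $W$ with the numerical properties in Lemma 1. For each type fix a representative and an order of its summands. If $\xi=\pm e$, choose the order so that $\xi=e$, and call the type *principal*. The defining splitting $E\oplus(E\otimes L)$ is principal.

Let $\mathcal R_\tau\subset\mathcal B$ consist of the classes of sums $A_1\oplus A_2$ of irreducible connections on the splitting $\tau$. Since $\xi\ne0$, the summands are not isomorphic. They are thus the only proper parallel subbundles, and no gauge transformation exchanges them. At such a connection,
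$$\mathfrak{su}(W)=\mathfrak h\oplus N,\qquad \mathfrak h=\mathfrak{su}(W_1)\oplus\mathfrak{su}(W_2)\oplus\mathbb R,\qquad N=\operatorname{Hom}(W_1,W_2).$$
The stabiliser modulo the centre is a circle. It acts trivially on $\mathfrak h$ and with weight one on $N$. Accordingly $\delta_A=\delta^{\mathfrak h}\oplus\delta^N$, and (F1) gives
$$\operatorname{ind}_{\mathbb R}\delta^{\mathfrak h}=0,\qquad \operatorname{ind}_{\mathbb C}\delta^N=4.\tag{4}$$

In a small slice at $A$, a connection lies in $\mathcal R_\tau$ if its $N$-component vanishes, and is irreducible otherwise. Therefore
$$\mathcal B^\circ=\mathcal B^*\cup\bigcup_\tau\mathcal R_\tau$$
is open, and the $\mathcal R_\tau$ form a locally finite family of disjoint closed subsets of it. By Lemma 1, $\mathcal B^\circ$ contains every instanton.

## 4. Making the moduli space regular

Since the moduli space is compact, it is enough to perturb in finitely many slices.

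Take $[A]\in\mathcal B^\circ$ and a small slice ball at $A$ lying over $\mathcal B^\circ$. Let $\beta$ be a $\Gamma_A$-invariant bump function, equal to $1$ near $0$ and supported in a smaller closed ball. Set
$$p(A+a)=\beta(a)\,\bigl(y+\ell(a)\bigr),\tag{5}$$
where $y\in L^2_l(\Lambda^+\otimes\mathfrak{su}(W))$ is $\Gamma_A$-invariant and $\ell$ is a bounded $\Gamma_A$-equivariant linear map into the same space. Extend $p$ by gauge equivariance, and then by zero. A *perturbation* will mean a finite sum of such maps.

If $A'$ and $g(A')$ range over bounded subsets of $\mathcal A$, then $g$ is bounded in $L^2_{l+1}$, by the usual bootstrap in the formula for $g(A')$. It follows, on taking weak limits, that the orbit of a closed slice ball is closed. So perturbations are smooth. It also follows that they map bounded sets to bounded subsets of $L^2_l$. Their derivatives are compact as maps into $L^2_{l-1}$, so they do not change indices.

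Write $M_p=\{[A]:F_A^++p(A)=0\}$. A solution is either an instanton or lies in the support of $p$. Hence $M_p\subset\mathcal B^\circ$.

**Lemma 2.** *If $p$ ranges over a compact subset of a finite-dimensional space of perturbations, the set of pairs $(p,[A])$ with $[A]\in M_p$ is compact.*

*Proof.* Consider a sequence $(p_j,[A_j])$. If infinitely many $A_j$ are instantons, use (F2). Otherwise, after passing to a subsequence and changing gauge, $A_j=A+a_j$ lies in one fixed slice ball. Then
$$d_A^*a_j=0,\qquad d_A^+a_j=-F_A^+-(a_j\wedge a_j)^+-p_j(A_j).$$
The $a_j$ and the last two terms are bounded in $L^2_l$, so along a subsequence they converge in $L^2_{l-1}$. The elliptic estimate for $\delta_A$ gives convergence of $a_j$ in $L^2_l$. ∎

From now on $\delta$ includes the derivative of the perturbation. A solution is *regular* if the derivative of $F^++p$ is surjective there. At a reducible solution, equivariance preserves the splitting $\delta^{\mathfrak h}\oplus\delta^N$ and the complex linearity of $\delta^N$.

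**Lemma 3.** *There is a perturbation $p$ for which every solution is regular.*

*Proof.* We perturb three times.

*Along the reducibles.* By equivariance, the equation on $\mathcal R_\tau$ takes values in $\mathfrak h$. It is a Fredholm section of index $1$, by (4) and the one-dimensional stabiliser. At each reducible solution, take perturbations (5) with $\ell=0$ whose values $y$ span the cokernel of this section.

Spanning is an open condition. By Lemma 2, finitely many of these perturbations suffice at all reducible solutions, for all small values of the parameters. Sard's theorem gives a small combination for which the reducible solutions are cut out transversely in the $\mathcal R_\tau$. They then form a closed one-manifold $R$.

*Normal to the reducibles.* At $[A]\in R$, use (5) with $y=0$ and with $\ell$ a complex-linear map between the $N$-components, extended by zero. These perturbations vanish on all reducibles, so they preserve the first step.

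Let $k=\dim_{\mathbb C}\operatorname{coker}\delta^N$ at $A$. For nearby operators, eliminating the invertible block leaves a $k\times(k+4)$ complex matrix, which is surjective exactly when the operator is. The derivative of this matrix in the direction $\ell$ is the induced map $\ker\delta^N\to\operatorname{coker}\delta^N$. Every linear map arises in this way: $N$ has no parallel sections, so the cokernel is represented by self-dual forms.

By compactness of $R$, there is thus a finite-dimensional space $P$ of such perturbations for which these local matrix-valued functions are submersions near $R\times\{0\}\subset R\times P$. The non-surjective matrices form a finite union of submanifolds of real codimension at least $10$. Since $\dim R=1$, a generic small element of $P$ makes $\delta^N$ surjective all along $R$.

*At the irreducibles.* The non-regular solutions now form a compact subset of $\mathcal B^*$. Repeat the first step there, with slice balls consisting of irreducibles. ∎

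Fix such a $p$. Put $M=M_p$ and $R_\tau=M\cap\mathcal R_\tau$. Each $R_\tau$ is a closed one-manifold, and only finitely many are non-empty.

Let $\mathcal G_0\subset\mathcal G$ be the subgroup equal to the identity at a base point. It acts freely, so the framed moduli space
$$\widetilde M=\{A:F_A^++p(A)=0\}/\mathcal G_0$$
is a closed smooth manifold. The group $G=PU(4)$ acts on it with quotient $M$. The action is free except over the $R_\tau$, where its local model is
$$G\times_{S^1}(\mathbb R\oplus\mathbb C^4),\qquad \mathbb R=\ker\delta^{\mathfrak h}=TR_\tau,\quad \mathbb C^4=\ker\delta^N.\tag{6}$$
The circle acts on $\mathbb C^4$ with weight one.

Remove an invariant open tubular neighbourhood of the non-free locus and divide by $G$. The result is a compact eight-manifold $Z\subset\mathcal B^*$ with
$$\partial Z=\bigsqcup_\tau Y_\tau,$$
where $Y_\tau\to R_\tau$ is a bundle with fibre $\mathbb P(\ker\delta^N)=\mathbb{CP}^3$.

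## 5. Orientations

By (F3), $w_2(X)$ has an integral lift $c$ that equals the sum of a diagonalising basis modulo torsion. Then $c^2=-b_2=2\chi+3\sigma$. By (F4) we may fix an almost complex structure $J$ on $X$.

Under the resulting identifications $\Lambda^1\cong\Lambda^{0,1}$ and $\Lambda^0\oplus\Lambda^+\cong\Lambda^{0,0}\oplus\Lambda^{0,2}$, the principal symbol of $\delta$ is complex linear. On any Euclidean bundle with connection, $\delta_A$ is therefore joined to its $J$-linear part by a straight line of elliptic operators. Transporting the complex orientation back along this line orients $\det\delta_A$.

This *$J$-orientation* is continuous in $A$, invariant under bundle isomorphisms, and multiplicative under direct sums. It extends along straight lines to compact perturbations of $\delta_A$. We use it everywhere. In particular we use it for the rank-two counts $n$, which changes each by at most a sign because their configuration spaces are connected.

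Orient each stabiliser circle by its weight-one action on $N$. Together with the $J$-orientation of $\det\delta^{\mathfrak h}$, this orients $R_\tau$. Orient $Y_\tau$ by this base orientation and the complex orientation of its fibres.

**Lemma 4.** *The manifold $Z$ can be oriented so that its boundary orientation agrees with the given orientation of $Y_\tau$ for every principal type $\tau$.*

*Proof.* Replacing $\operatorname{Lie}\mathcal G$ by $\operatorname{Lie}\mathcal G_0$ in the deformation complex gives a subcomplex with quotient $\mathfrak g=\operatorname{Lie}G$. Its only cohomology is $T\widetilde M$. Hence
$$\det T\widetilde M\cong\det\mathfrak g\otimes\det\delta$$
over all of $\widetilde M$. Pointwise, this isomorphism comes from the exact sequence
$$0\to\operatorname{Lie}\Gamma_A\to\mathfrak g\to T_A\widetilde M\to\ker\delta\to0.$$
An orientation of $\mathfrak g$ now orients $\widetilde M$. Since $G$ is connected, it also orients $Z$.

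The model (6) is the same for all principal types, with stabiliser $\{[\operatorname{diag}(1,1,z,z)]\}$. By multiplicativity, its orientation is determined by a fixed rule from those of $\mathfrak g$, the stabiliser and $R_\tau$, and from the $J$-orientation of $\ker\delta^N$. It remains to compare this last orientation with the one given by the complex structure $I$ of $N$.

The path from $\delta^N$ to the $J$-linear operator consists of $I$-linear operators. At its end, the operator splits into a part on which $I=J$ and a part on which $I=-J$. The two orientations differ by $(-1)^q$, where $q$ is the complex index of the second part. That part is a fixed elliptic operator twisted by $\overline N$, so by the index theorem $q$ depends only on the rational class $\operatorname{ch}(N)$.

For every principal type, $\kappa(W_j)=0$ and $\xi=e$ give $\operatorname{ch}(N)=4\exp(e)$. Thus the comparison sign is the same for all of them. Reverse the orientation of $Z$ if necessary. ∎

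## 6. Evaluating a class on the boundary

Let $\alpha$ generate $H^1(X;\mathbb Z)$, let $\gamma$ be a smooth loop with $\alpha(\gamma)=1$, and let $\Sigma\in H_2(X;\mathbb Z)$ be Poincaré dual to $e$. The holonomy of $\det N$ around $\gamma$ defines a map
$$\operatorname{hol}:\mathcal R_\tau\to S^1.$$
Let $d_\tau$ be its degree on the closed oriented one-manifold $R_\tau$.

**Lemma 5.** $\displaystyle\sum_{\tau\ \mathrm{principal}}d_\tau=0$.

*Proof.* The bundle $(\mathcal A\times\mathfrak{su}(W))/\mathcal G_0$ over $(\mathcal A/\mathcal G_0)\times X$ is $G$-equivariant. It descends to the universal adjoint bundle $\mathbb U$ over $\mathcal B^*\times X$. Using the slant product, put
$$\mu(z)=p_1(\mathbb U)/z,\qquad \Omega=\mu(\Sigma)^2\mu(\gamma)\in H^7(\mathcal B^*;\mathbb Q).$$
Since $Z\subset\mathcal B^*$, we have $\langle\Omega,[\partial Z]\rangle=0$.

The tubular neighbourhood in $\widetilde M$ retracts equivariantly onto the non-free locus. So on $Y_\tau\times X$ we have $\mathbb U=\mathfrak h\oplus\mathbb N$, where $\mathbb N$ is the complex bundle induced by $N$, of rank $m=r_1r_2$. The stabilisers act trivially on $\mathfrak h$ and on $\operatorname{End}N$. Hence $\mathfrak h$ and $\operatorname{End}\mathbb N$ are pulled back from $R_\tau\times X$. The identities $p_1(\mathbb N)=2\,\mathrm{ch}_2(\mathbb N)$ and $\mathrm{ch}_2(\operatorname{End}\mathbb N)=2m\,\mathrm{ch}_2(\mathbb N)-c_1(\mathbb N)^2$ give
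$$p_1(\mathbb U)=\frac1m c_1(\mathbb N)^2+(\text{a class pulled back from }R_\tau\times X).$$
The last term contributes to neither $\mu(\Sigma)$ nor $\mu(\gamma)$, because $H^2(R_\tau)=H^3(R_\tau)=0$.

Write the rational Künneth decomposition as
$$c_1(\mathbb N)=m\,(h+\theta\alpha+\xi),\qquad h\in H^2(Y_\tau),\quad\theta\in H^1(Y_\tau).$$
Over a fibre $\mathbb{CP}^3$, the bundle $\mathbb N$ is $\mathcal O(1)\boxtimes N$. So $h$ restricts to the hyperplane class. The class $m\theta=c_1(\det\mathbb N)/\gamma$ is the pullback of the generator of $H^1(S^1)$ by $\operatorname{hol}$, with a fixed convention for orienting $S^1$. Therefore $\langle h^3\theta,[Y_\tau]\rangle=d_\tau/m$.

Squaring $c_1(\mathbb N)$ gives
$$\mu(\Sigma)=2m(\xi\cdot e)\,h,\qquad \mu(\gamma)=2m\,h\theta,$$
and so
$$\langle\Omega,[Y_\tau]\rangle=8m^2(\xi\cdot e)^2\,d_\tau .$$
By Lemma 1 this is zero for non-principal types. For principal types it is $128\,d_\tau$. Summing over $\partial Z$ and using Lemma 4 proves the claim. ∎

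## 7. Each degree is a multiple of a square

Let $\tau$ be principal, with splitting $W_1\oplus W_2$, and put $E_\tau=W_1$. Then $\kappa(E_\tau)=0$, and $c_1(E_\tau)=v-e=w$ modulo torsion. Thus $n(E_\tau)$ is defined.

**Lemma 6.** *There are $k_\tau\in\{1,2\}$ and a sign $\varepsilon$, independent of $\tau$, such that*
$$k_\tau d_\tau=8\varepsilon\, n(E_\tau)^2 .$$

*Proof.* In integral cohomology, $c_1(W_2)-c_1(W_1)=2\bigl(v-c_1(W_1)\bigr)$. Both charges vanish, and rank-two bundles on $X$ are classified by their Chern classes. So $W_2$ is the tensor product of $W_1$ with a line bundle. This identifies their adjoint bundles, their configuration spaces and their $J$-orientations.

Fix connections on $\det W_1$ and $\det W_2$ whose product is the given connection on $\det W$. Every connection in $\mathcal A$ that preserves the splitting is uniquely of the form
$$(A_1-ib)\oplus(A_2+ib),$$
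with $A_j\in\mathcal A(W_j)$ and $b$ a real one-form. Both $A_j$ are automatically irreducible. The space $\mathcal R_\tau$ is the quotient of these triples by
$$\mathcal H=\{(g_1,g_2):\det g_1\det g_2=1\}.$$

Let $\mathcal H'\subset\mathcal H$ be the normal subgroup on which $\det g_2$ has a square root. Its elements are the pairs $(f^{-1}u_1,fu_2)$ with $u_j\in\mathcal G(W_j)$ and $f:X\to S^1$. Its index $k_\tau$ is at most $2$, since $H^1(X;\mathbb Z)=\mathbb Z$. It contains the stabiliser of every triple, which consists of constant scalars on the two summands. Dividing by $\mathcal H'$ therefore gives a $k_\tau$-fold covering
$$\widehat{\mathcal R}_\tau=\mathcal B(E_\tau)\times\mathcal B(E_\tau)\times\mathcal B_1\longrightarrow\mathcal R_\tau,$$
where $\mathcal B_1$ is the space of connections $d+ib$ on the trivial line bundle, modulo gauge.

Since $b^+=0$, the operator $d^+$ is surjective. After translating $b$ by a fixed one-form, the unperturbed equation on $\widehat{\mathcal R}_\tau$ is thus
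$$(F_{A_1}^+,\;F_{A_2}^+,\;d^+b)=0.\tag{7}$$
The last component cuts out the circle $C=H^1(X;\mathbb R)/2\pi H^1(X;\mathbb Z)$ transversely. Its orientation, obtained from $J$, does not depend on $\tau$.

We have two transverse perturbations of (7).

1. The pullback of $p$. Its zero set is the $k_\tau$-fold cover of $R_\tau$.
2. The map $(V(A_1),V(A_2),0)$, where $V$ is a holonomy perturbation defining $n(E_\tau)$. Its zero set is $S\times S\times C$, where $S$ is a finite set with signed count $n(E_\tau)$. By multiplicativity it has the product orientation, up to a fixed convention.

Scaling either perturbation to zero gives a family with compact total zero set. For the first this follows from Lemma 2, and for the second from (2). Concatenating the two families and applying (F5), we find that the two oriented zero sets are homologous in $\widehat{\mathcal R}_\tau$.

The connection on $\det N=(\det W_1)^{-2}\otimes(\det W_2)^2$ is a fixed connection plus $8ib$. So $\operatorname{hol}$ has degree $\pm8$ on each copy of $C$, with sign independent of $\tau$. Comparing its degrees on the two zero sets gives the formula. ∎

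**Proof of the Theorem.** Lemmas 5 and 6 give
$$\sum_{\tau\ \mathrm{principal}}\frac{n(E_\tau)^2}{k_\tau}=0,$$
which is $(*)$. Every term is non-negative, so every term vanishes. The splitting $W=E\oplus(E\otimes L)$ is principal and has $E_\tau=E$. Hence $n_{w,o}(X)=0$. ∎

## References

[B] R. Brussee, *The canonical class and the $C^\infty$ properties of Kähler surfaces*, New York J. Math. 2 (1996), 103–146.

[D1] S. K. Donaldson, *An application of gauge theory to four-dimensional topology*, J. Differential Geom. 18 (1983), 279–315.

[D2] S. K. Donaldson, *The orientation of Yang–Mills moduli spaces and 4-manifold topology*, J. Differential Geom. 26 (1987), 397–428.

[DK] S. K. Donaldson and P. B. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.

[FS] R. Fintushel and R. J. Stern, *SO(3)-connections and the topology of 4-manifolds*, J. Differential Geom. 20 (1984), 523–539.

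[HH] F. Hirzebruch and H. Hopf, *Felder von Flächenelementen in 4-dimensionalen Mannigfaltigkeiten*, Math. Ann. 136 (1958), 156–172.

[K] P. B. Kronheimer, *Four-manifold invariants from higher-rank bundles*, J. Differential Geom. 70 (2005), 59–112; arXiv:math/0407518.

[LZ] A. Lobb and R. Zentner, *On Casson-type instanton moduli spaces over negative definite 4-manifolds*, Q. J. Math. 62 (2011), 433–450; arXiv:0802.4041.

[T] A. Teleman, *Harmonic sections in sphere bundles, normal neighborhoods of reduction loci, and instanton moduli spaces on definite 4-manifolds*, Geom. Topol. 11 (2007), 1681–1730; arXiv:0704.2625.

[Z] R. Zentner, *A vanishing result for a Casson-type instanton invariant*, arXiv:0911.2772.
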